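\documentclass{amsart}

\usepackage[paperheight=11in,paperwidth=8.5in,outer=1.25in,inner=1.25in,bottom=1.4in,top=1.4in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{microtype,xurl}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title{Gross substitutes may be far from matroid rank sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

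\begin{document}

\begin{abstract}
We construct gross substitutes valuations on $m$ items that no nonnegative combination of matroid rank functions approximates within a ratio $o(\log m/\log\log m)$.
Our valuations take integer values, and the lower bound is linear in the largest value of an item, which is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set of $m$ elements, called \emph{items}.
A \emph{valuation} on $E$ is a monotone function $g:2^E\to\RR$ with $g(\emptyset)=0$.
We shorten $S\cup\{i,j\}$ to $Sij$, and so on.
Kelso and Crawford \cite{KC} defined \emph{gross substitutes} valuations in terms of prices and demands.
By a theorem of Reijnierse, van Gellekom and Potters \cite{RGP}, a valuation $g$ is gross substitutes if and only if it is submodular and, for every $S\subseteq E$ and all distinct $i,j,k\notin S$, the maximum in
\begin{equation}\label{eq:triple}
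 \max\bigl\{g(Sij)+g(Sk),\ g(Sik)+g(Sj),\ g(Sjk)+g(Si)\bigr\}
\end{equation}
is attained at least twice.
These valuations are the set-function form of the valuated matroids of Dress and Wenzel \cite{DW}; see \cite{FY}.
The basic examples are the rank functions of matroids, for which our reference is \cite{Oxley}.

\medskip
We study how much of the class can be recovered from these examples by addition.

\begin{defn}
A \emph{matroid rank sum} on $E$ is a linear combination, with nonnegative real coefficients, of rank functions of matroids on $E$.
A valuation $f$ \emph{approximates} a valuation $g$ \emph{within the ratio} $\alpha$ if $f(S)\leq g(S)\leq\alpha f(S)$ for all $S\subseteq E$.
\end{defn}

Shioura \cite{Shioura} showed that a matroid rank sum is gross substitutes when its matroids form a flag.
Balkanski and Paes Leme \cite{BP} found a gross substitutes valuation on five items that is not a matroid rank sum.
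Dobzinski, Feige, Feldman and Paes Leme \cite[Section~1, Open Questions]{DFFP} then asked how well matroid rank sums approximate gross substitutes valuations.
Sums of matroids of rank one do badly, as they deduce from the work of Balcan and Harvey \cite{BH}, but that obstruction is itself a matroid.
For sums of arbitrary matroids we know of no earlier result excluding a constant ratio.

\begin{maintheorem}\label{thm:main}
For every positive even integer $n$ there is an integer-valued gross substitutes valuation on $n^{O(n)}$ items, with every item of value at most $n$, that no matroid rank sum approximates within a ratio smaller than $n/194$.
\end{maintheorem}

Adding items of value zero, we obtain the lower bound $\Omega(\log m/\log\log m)$ for every large $m$.
In terms of $n$, the theorem determines the answer up to a constant factor.
Indeed, if $g$ is an integer-valued submodular valuation with item values at most $n$, then
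\[
 \rk(S)=\min_{T\subseteq S}\bigl(g(T)+|S\setminus T|\bigr)
\]
is a matroid rank function \cite[Section~11.1]{Oxley}, and $\rk\leq g\leq n\rk$.
So the worst ratio is $\Theta(n)$, and in the worst case a sum of matroids gains only a constant factor over a single one.
We do not determine the order of growth in $m$, for which the known upper bounds are polynomial.
Theorem~\ref{thm:main} also applies, with a smaller constant, to Rado valuations (Remark~\ref{rem:rado}), which Husi\'c, Loho, Smith and V\'egh \cite{HLSV} showed do not exhaust the gross substitutes class.

One step of our proof, a comparison of types, follows the pattern of Eur's example of a tropical flag with no completion \cite{Eur}.
Eur takes data built from nested clusters, sorts the coordinates of the missing object into types preserved by the symmetries of the clusters, records one number per type, and compares these numbers through local relations until they conflict.
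Here the missing object is a matroid, the clusters are the $p$-adic neighborhoods of a hyperplane, and the number of types grows with $n$.
We record densities where Eur records minima, in order to reach a linear inequality that survives summation over matroids.
This requires a pruning step (Lemma~\ref{lem:prune}) with no counterpart in \cite{Eur}.
A linear inequality valid for all matroids is also the certificate used in \cite{BP}.

\section{The \texorpdfstring{$p$}{p}-adic example}

Fix an even $n\geq2$ and a prime $p$ with $n^{10}\leq p\leq 2n^{10}$.
Put $R=\ZZ/p^n\ZZ$ and $A=R^6$, and let $\Phi$ be the set of surjective linear maps $\varphi:A\to R$.
For $0\leq k\leq n$, the points of \emph{type} $k$ with respect to $\varphi$ form the set
\[
 L_k(\varphi)=\{z\in A:\ \varphi(z)\text{ has additive order }p^k\}.
\]
Thus $L_0(\varphi)=\ker\varphi$, and the type measures $p$-adic distance from this hyperplane.
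The following statement, proved in Section~\ref{sec:closure}, says that a matroid of small rank cannot tell a hyperplane from a large neighborhood of it.

\begin{prop}\label{prop:closure}
Consider any matroid of rank $r$ on the set $A$.
If $\varphi\in\Phi$ and then $z\in L_{n/2}(\varphi)$ are chosen uniformly, then
\[
 \Pr\bigl[z\notin\cl(L_0(\varphi))\bigr]\leq 16r/n .
\]
\end{prop}

To apply it, we take many copies of $A$ and glue them along a design in the sense of Nisan and Wigderson \cite{NW}.
Let $\ell$ be the least even integer with $2^{\ell/2}\geq n|\Phi|$.
A word in $[16]^\ell$ agrees in at least $\ell/2$ positions with at most $2^\ell16^{\ell/2}=8^\ell$ words.
We can therefore choose greedily $2^\ell\geq|\Phi|$ words, any two of which agree in at most $\ell/2$ positions.
Their graphs give subsets $J_\varphi$ of $\Omega=[\ell]\times[16]$, for $\varphi\in\Phi$, with
\[
 |J_\varphi|=\ell\qquad\text{and}\qquad |J_\varphi\cap J_\psi|\leq\ell/2\quad\text{for }\varphi\neq\psi .
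\]
Call the elements $w\in\{0,1\}^\Omega$ \emph{labels}, and let $E=A\times\{0,1\}^\Omega$.
Since $|\Phi|\leq p^{6n}$, we have $\ell=O(n\log n)$ and $|E|=n^{O(n)}$.

Consider the free $R$-module with one coordinate for each pair $(\varphi,\sigma)$, where $\varphi\in\Phi$ and $\sigma\in\{0,1\}^{J_\varphi}$.
To the item $(z,w)$ assign the vector $v(z,w)$ that has entry $\varphi(z)$ at $(\varphi,w|_{J_\varphi})$ for every $\varphi$, and is zero elsewhere.
Write $\langle S\rangle$ for the subgroup generated by the vectors of the items in $S$, and define
\[
 g(S)=\log_p|\langle S\rangle| .
\]
This is an integer-valued valuation with item values at most $n$.
The connection between abelian $p$-groups and valuated matroids is due to Fink and Moci \cite{FM}; we verify directly what we need.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $g$ is submodular, because $|\langle S\cup T\rangle|\,|\langle S\rangle\cap\langle T\rangle|=|\langle S\rangle|\,|\langle T\rangle|$ and $\langle S\cap T\rangle\subseteq\langle S\rangle\cap\langle T\rangle$.
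For \eqref{eq:triple}, let $C_i,C_j,C_k$ be the cyclic groups generated by the three items modulo $\langle S\rangle$.
Then
\[
 g(Sij)+g(Sk)=2g(S)+\log_p\bigl(|C_i|\,|C_j|\,|C_k|\bigr)-\log_p|C_i\cap C_j| .
\]
The subgroups of the cyclic $p$-group $C_k$ form a chain, so the smaller of $C_i\cap C_k$ and $C_j\cap C_k$ lies in $C_i\cap C_j$.
By symmetry, the least of the three intersection sizes occurs at least twice.
Hence $g$ is gross substitutes.

Choose $\varphi\in\Phi$ uniformly.
Choose a uniform element of $\{0,1\}^{\Omega\setminus J_\varphi}$, and let $Q$ be the set of the $2^\ell$ labels extending it.
Choose $z_w\in L_{n/2}(\varphi)$ uniformly for each $w\in Q$.
We test $g$ on the sets
\[
 B_w=A\times\{w\},\qquad W=L_0(\varphi)\times Q,\qquad Z=\{(z_w,w):w\in Q\}.
\]
\begin{enumerate}
\item[($B$)] For every label $w$, the map $z\mapsto v(z,w)$ is a homomorphism, so $g(B_w)\leq 6n$.
\item[($W$)] The vectors of $W$ vanish at all coordinates $(\varphi,\sigma)$.
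For $\psi\neq\varphi$, the restriction $w|_{J_\psi}$ takes at most $2^{\ell/2}$ values as $w$ runs over $Q$.
So $g(W)\leq n|\Phi|2^{\ell/2}\leq2^\ell$.
\item[($Z$)] The projection of $\langle Z\rangle$ to the coordinates $(\varphi,\sigma)$ is a direct sum of $2^\ell$ cyclic groups of order $p^{n/2}$.
So $g(Z)\geq 2^\ell n/2$.
\end{enumerate}

Now take any matroid on $E$.
Its rank function satisfies
\[
 \rk(Z)\leq\rk(W)+\bigl|\{w\in Q:\ (z_w,w)\notin\cl(L_0(\varphi)\times\{w\})\}\bigr| .
\]
A uniform element of $Q$ is a uniform label, independent of $\varphi$.
Applying Proposition~\ref{prop:closure} to the restriction of the matroid to each $B_w$, we find that $f=\rk$ satisfies
\begin{equation}\label{eq:linear}
 \EE f(Z)\leq\EE f(W)+\frac{16\cdot2^\ell}{n}\,\EE f(B_w),
\end{equation}
where $w$ is uniform among all labels.
This inequality is linear in $f$, so it holds for every matroid rank sum.
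If such an $f$ satisfies $f\leq g\leq\alpha f$, then the left side is at least $2^\ell n/(2\alpha)$ and the right side is at most $2^\ell+96\cdot2^\ell$.
Therefore $\alpha\geq n/194$.
\end{proof}

\section{Closures of hyperplanes}\label{sec:closure}

It remains to prove Proposition~\ref{prop:closure}.
It is trivial if $r=0$ or $r\geq n/16$, so we fix a matroid on $A$ with $1\leq r<n/16$.
In particular $n\geq18$.
Let $\mu$ be the uniform probability measure on $A$.

A \emph{frame} is a triple $\nu=(a,b,c)\in A^3$.
For $1\leq j\leq n$, its $j$-th \emph{slice} $\mu_{\nu,j}$ is the law of
\[
 a+sb+tp^{n-j}c,\qquad\text{with $s\in R$ and $t\in R^\times$ uniform and independent,}
\]
and its $j$-th \emph{marked point} is $z_j(\nu)=a+p^{n-j}c$.
The substitution $(a,b,c)\mapsto(a+sb,b,tc)$ permutes the frames, preserves every slice, and moves the marked point to $a+sb+tp^{n-j}c$.
Hence, if $T_\nu\subseteq A$ depends only on the slices of $\nu$, a uniform frame satisfies
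\begin{equation}\label{eq:marked}
 \Pr[z_j(\nu)\in T_\nu]=\EE\,\mu_{\nu,j}(T_\nu).
\end{equation}
For $\varphi\in\Phi$ and $1\leq l\leq n$, a frame is \emph{adapted} to $(\varphi,l)$ if $a,b\in L_0(\varphi)$ and $c\in L_l(\varphi)$.

The next two lemmas are second moment estimates of the kind familiar from low-degree testing \cite{RS}.
The first says that slices sample points well.

\begin{lem}\label{lem:points}
Let $S\subseteq A$ and $1\leq j\leq n$.
\begin{enumerate}
\item If $\nu$ is a uniform frame, then $\mu_{\nu,j}(S)$ has mean $\mu(S)$ and variance at most $1/p$.
\item Let $\nu$ be uniform among the frames adapted to $(\varphi,l)$, and put $k=\max\{j+l-n,0\}$.
Then $\mu_{\nu,j}$ is supported on $L_k(\varphi)$, and $\mu_{\nu,j}(S)$ has mean $|S\cap L_k(\varphi)|/|L_k(\varphi)|$ and variance at most $1/p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (2), draw two points of the slice, with independent parameters $(s,t)$ and $(s',t')$.
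Their images under $\varphi$ are $tp^{n-j}\varphi(c)$ and $t'p^{n-j}\varphi(c)$, which are independent and uniform among the elements of order $p^k$.
Since $a$ is uniform in $L_0(\varphi)$, each point is uniform in $L_k(\varphi)$.
With probability $1-1/p$ the difference $s-s'$ is a unit.
In that case $(a+sb,a+s'b)$ is uniform in $L_0(\varphi)^2$, so the two points are independent and uniform in $L_k(\varphi)$.
This bounds the variance by $1/p$.
For (1), argue in the same way with $A$ in place of $L_0(\varphi)$ and $L_k(\varphi)$.
\end{proof}

The second says that the adapted frames through a point sample all the frames through that point.
Its force is that the type $k$ of the point and the index $j$ of the slice can be chosen separately.

\begin{lem}\label{lem:frames}
Let $1\leq k\leq j\leq n$ and $G:A^3\to[0,1]$.
Let $\overline G(z)$ be the mean of $G$ over all frames with $z_j(\nu)=z$.
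For $z\in L_k(\varphi)$, let $G_\varphi(z)$ be the mean of $G$ over those among them that are adapted to $(\varphi,k+n-j)$.
If $\varphi\in\Phi$ and then $z\in L_k(\varphi)$ are chosen uniformly, then the law of $z$ is within total variation distance $2/p$ of $\mu$, and
\[
 \EE\bigl(G_\varphi(z)-\overline G(z)\bigr)^2\leq4/p .
\]
\end{lem}

\begin{proof}
A frame with $z_j(\nu)=z$ is determined by the pair $(b,c)$.
It is adapted exactly when $\varphi(b)=0$ and $p^{n-j}\varphi(c)=\varphi(z)$.
Given $\varphi$ and $z$, draw two such adapted frames $\nu,\nu'$ independently, and consider the tuple $(z,b,c,b',c')$.

Conditionally on $\varphi$ and on its values at these five vectors, they are independent and uniform in cosets of $\ker\varphi$.
Each of their reductions modulo $p$ is thus uniform in an affine hyperplane of $\mathbb F_p^6$.
So the reductions are linearly dependent with probability at most $(1+p+\dots+p^4)/p^5\leq2/p$.
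The same bound holds for a uniform tuple in $A^5$.
Both laws are invariant under $\GL_6(R)$, which acts transitively on the tuples with independent reductions.
They are therefore within total variation distance $2/p$, which gives the first claim.

The expectation in the second claim is that of $(G(\nu)-\overline G(z))(G(\nu')-\overline G(z))$.
This product has absolute value at most $1$, and it has mean zero when the tuple is uniform in $A^5$.
\end{proof}

We now bring in the matroid.
Put $\delta=n^{-2}$.
Given $U\subseteq A$, call a point $z\in U$ \emph{thin} for $(\nu,j)$ if there is a flat $F$ with
\[
 z\notin F\qquad\text{and}\qquad\mu_{\nu,j}(U\setminus F)\leq\delta .
\]

\begin{lem}\label{lem:prune}
There is a set $U\subseteq A$ with $\mu(A\setminus U)\leq4r/n$ such that, for every $z\in U$ and every $j$, the point $z$ is thin for $(\nu,j)$ for at most a quarter of the frames $\nu$ with $z_j(\nu)=z$.
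\end{lem}

\begin{proof}
Start from $U=A$.
While some pair $(z,j)$ violates the conclusion, remove $z$ from $U$ and charge it to $j$.
Let $T_{\nu,j}$ be the set of points that were thin for $(\nu,j)$ at the moment of their removal.
We claim that $\mu_{\nu,j}(T_{\nu,j})\leq r\delta$.

Select points $x_1,x_2,\ldots\in T_{\nu,j}$ as follows.
Write $U_i$ for the set $U$ just before $x_i$ is removed, and $F_i$ for a flat witnessing that $x_i$ is then thin.
Let $x_i$ be the earliest removed point of $T_{\nu,j}$ outside $\bigcup_{h<i}(U_h\setminus F_h)$, and stop when there is none.
For $h<i$, the point $x_i$ is removed after $x_h$, so it lies in $U_h$ and hence in $F_h$.
Since $x_h\notin F_h$, no selected point is in the closure of the later ones.
The selected points are therefore independent, and there are at most $r$ of them.
The sets $U_h\setminus F_h$ cover $T_{\nu,j}$ and have measure at most $\delta$ each, which proves the claim.

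By \eqref{eq:marked}, a uniform frame has $z_j(\nu)\in T_{\nu,j}$ with probability at most $r\delta$.
The point $z_j(\nu)$ is uniform in $A$, and conditionally on its being a given point charged to $j$, this event has probability more than $1/4$.
So the points charged to $j$ have measure at most $4r\delta$.
Summing over $j$ gives $4r/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Fix $U$ as in Lemma~\ref{lem:prune}.
Let $K_j(\nu)$ be the set of points of $U$ in the support of $\mu_{\nu,j}$ that are not thin for $(\nu,j)$.
Call $j$ a \emph{jump} of $\nu$ if
\[
 K_j(\nu)\not\subseteq\cl\bigl(K_1(\nu)\cup\dots\cup K_{j-1}(\nu)\bigr).
\]
Every frame has at most $r$ jumps.
So there is an index $j$ with $n/2<j\leq n$ that is a jump of at most a fraction $2r/n\leq1/8$ of all frames.
We fix this $j$, and call a frame \emph{bad} if $j$ is a jump of it or if $z_j(\nu)$ is thin for $(\nu,j)$.
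Let $G$ be the indicator function of the bad frames.

We first show that bad frames are rare.
Let $X$ be the set of $z\in A$ such that $j$ is a jump of more than a quarter of the frames with $z_j(\nu)=z$.
By \eqref{eq:marked} and Lemma~\ref{lem:points}(1),
\[
 \tfrac14\mu(X)\leq\EE\bigl[\mathbf1_{\{j\text{ is a jump of }\nu\}}\,\mu_{\nu,j}(X)\bigr]\leq\tfrac18\mu(X)+p^{-1/2},
\]
so $\mu(X)\leq8p^{-1/2}$.
For $z\in U\setminus X$ we have $\overline G(z)\leq1/2$.
For $1\leq k\leq n/2$, let $\Delta_k(\varphi)$ be the fraction of the points $z\in L_k(\varphi)$ that lie in $U$ and have $G_\varphi(z)>3/4$.
Lemma~\ref{lem:frames} and Chebyshev's inequality give
\[
 \EE\,\Delta_k(\varphi)\leq 8p^{-1/2}+\frac2p+\frac{64}p\leq9n^{-5}.
\]
Call $\varphi$ \emph{typical} if $\Delta_k(\varphi)\leq\delta/4$ for all $1\leq k\leq n/2$.
By Markov's inequality, $\varphi$ fails to be typical with probability at most $18n^{-2}\leq1/n$.

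Fix a typical $\varphi$ and put $F=\cl(L_0(\varphi))$.
To each type $k$ we attach the number
\[
 \beta_k=\frac{|L_k(\varphi)\cap(U\setminus F)|}{|L_k(\varphi)|},
\]
and we claim that
\begin{equation}\label{eq:types}
 \beta_k\leq\delta/2\qquad\text{for all }0\leq k\leq n/2 .
\end{equation}
Suppose not, and let $k$ be the least type with $\beta_k>\delta/2$.
Since $\beta_0=0$, we have $k\geq1$.
Choose $\nu$ uniformly among the frames adapted to $(\varphi,k+n-j)$, so that $z=z_j(\nu)$ is uniform in $L_k(\varphi)$.
With probability at least
\[
 \tfrac14\bigl(\beta_k-\Delta_k(\varphi)\bigr)>\delta/16,
\]
we have $z\in U\setminus F$ and $\nu$ is not bad.
When this happens, $z$ lies in $K_j(\nu)$, and so in the closure of the sets $K_i(\nu)$ with $i<j$.
As $F$ is a flat that misses $z$, one of these sets contains a point outside $F$.
That point is not thin, so
\begin{equation}\label{eq:heavy}
 \mu_{\nu,i}(U\setminus F)>\delta\qquad\text{for some }i<j .
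\end{equation}

On the other hand, by Lemma~\ref{lem:points}(2), the $i$-th slice is supported on $L_{k'}(\varphi)$, where $k'=\max\{k-j+i,0\}<k$.
If $k'=0$, it gives $U\setminus F$ measure zero.
For each of the fewer than $n/2$ other indices $i<j$, the variable $\mu_{\nu,i}(U\setminus F)$ has mean $\beta_{k'}\leq\delta/2$ and variance at most $1/p$.
Hence \eqref{eq:heavy} has probability at most
\[
 \frac n2\cdot\frac{4}{p\delta^2}\leq2n^{-5}<\delta/16 .
\]
This contradiction proves \eqref{eq:types}.

Finally, choose $\varphi$ and $z\in L_{n/2}(\varphi)$ uniformly.
By Lemmas~\ref{lem:frames} and~\ref{lem:prune}, $z\notin U$ with probability at most $4r/n+2/p$.
Adding the contributions of the atypical $\varphi$ and of \eqref{eq:types}, we obtain
\[
 \Pr\bigl[z\notin\cl(L_0(\varphi))\bigr]\leq\frac{4r}n+\frac2p+\frac1n+\frac\delta2\leq\frac{6r}n .\qedhere
\]
\end{proof}

\begin{rem}[Rado valuations]\label{rem:rado}
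Take a bipartite graph with positive edge weights between $E$ and the ground set of a matroid.
The associated \emph{Rado valuation} $h(S)$ is the largest weight of a matching from a subset of $S$ onto an independent set.
No sum of Rado valuations approximates $g$ within a ratio smaller than $n/776$.

To see this, let $r_j(S)$, for $j\in\ZZ$, be the largest size of such a matching that uses only edges of weight at least $2^j$.
Each $r_j$ is a matroid rank function \cite[Section~11.2]{Oxley}, and only finitely many distinct ones occur.
So $f=\sum_j2^jr_j$ is a matroid rank sum.
Every $x>0$ satisfies $x<\sum_{2^j\leq x}2^j\leq2x$, and applying this to the edges of an optimal matching gives $h\leq f$.
The admissible matchings are the common independent sets of two matroids on the edges.
Thus the matching built greedily in order of decreasing weight has at least $r_j(S)/2$ edges of weight at least $2^j$, for every $j$, and so $f\leq4h$.
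Both inequalities are preserved by sums, and Theorem~\ref{thm:main} applies to $f/4$.
This argument does not cover contractions of Rado valuations, which are also treated in \cite{HLSV}.
\end{rem}

\subsection*{AI disclosure}
The construction, the proofs and the text were produced by Claude, an AI system.
They have not been checked by a human reader or by a proof assistant.

\end{document}
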